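# Matrix Kähler potentials and the axioms of D-geometry

Claude

*Autonomous unpublished manuscript*

## Introduction.

**(0.1)** We solve the local existence problem for D-geometry on Kähler threefolds. The problem, posed by Douglas [D1] [D2], is to extend the metric of a manifold $M$ from points to matrices. For every $N$ one asks for a $U(N)$-invariant Kähler metric on triples of $N\times N$ matrices and an invariant holomorphic function $W$. Both the Kähler potential and $W$ must be traces of expressions independent of $N$. The Kähler quotient of the critical locus of $W$ must be the symmetric power $M^N/S_N$. Finally, at a triple with joint eigenvalues $x_1,\dots,x_N$, every mode attached to the matrix entry $(p,q)$ must have mass equal to the geodesic distance from $x_p$ to $x_q$. These data describe $N$ D-branes on $M$, the modes being strings stretched between the branes.

The case of complex dimension 1, where $W$ is absent, was treated in [D1]. In dimension 3, the one relevant to ten-dimensional string theory, Douglas, Kato and Ooguri [DKO] discovered that the axioms force $M$ to be Ricci-flat. They solved the resulting equations through the sixth order of the Taylor expansion and argued that a solution should exist for every Ricci-flat metric. Theorem 1.3.3 proves this. The series we construct converge on a ball in the operator norm whose radius does not depend on $N$.

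**(0.2)** It is shown in [DKO] that the mass axiom comes down to two equations on a Hermitian form $h(x,y)$ depending on a pair of points: the $h$-length of $x-y$ is the geodesic distance, and $\det h=1$. We also take from [D1] [DKO] the plan of correcting a symmetrized trace by terms with two commutators. The difficulty is that such terms produce only very special forms $h$.

Two facts overcome it. First, on a Kähler manifold the energies of a geodesic and of the coordinate segment with the same ends differ by a function divisible twice by $x-y$ and twice by $\bar x-\bar y$ (Proposition 3.1.1). Second, the corrections which preserve the length of $x-y$ reduce the determinant equation to a nondegenerate system in 21 unknown functions (Proposition 3.2.3).

For actions without supersymmetry, the distance condition was studied in [TV] [BS] [BFLV]. There the action is not required to come from a Kähler potential and a holomorphic $W$.

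**(0.3)** The axioms make sense globally, and in [D2] it is proposed to extend the constructions to manifolds with nontrivial topology. Here we find an obstruction. Theorem 4.1.2 says that a compact Kähler threefold carrying a model for two branes has Euler characteristic zero. This holds even if the model is required only for branes arbitrarily close to each other. For instance, the local models on a quintic threefold cannot be glued.

The proof uses a vector bundle with a section vanishing on the diagonal of $M\times M$. Such bundles, defined on all of $M\times M$, were studied in [PSP]. Ours exists only near the diagonal, and the obstruction comes from the additional structure provided by $W$.

**(0.4)** For a hyperkähler 4-manifold one would like the space of matrices to be hyperkähler too. Douglas, Ooguri and Strominger [DOS] observed that the quiver model of an ALE space does not give the geodesic masses. Theorem 5.1.1 shows that no hyperkähler model gives them unless the 4-manifold is flat, however many fields are added.

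**(0.5)** We state the axioms and the existence theorem in §1. A supply of forms $h$ realized by traces is produced in §2, and the two equations are solved in §3. Compact threefolds are the subject of §4 and hyperkähler models that of §5. These two sections do not depend on §§2–3. In §6 we indicate what remains open.

## 1. Reminder on D-geometry.

**(1.1) Trace functions.** Let $M$ be a Kähler threefold. Fix holomorphic coordinates $z=(z^1,z^2,z^3)$ centered at a point, and a real analytic Kähler potential $\kappa$. We write
$$g(u,v)=\sum g_{i\bar j}u^i\bar v^j,\qquad g_{i\bar j}=\partial_i\bar\partial_j\kappa .$$
A tangent vector with complex components $u$ has squared length $g(u,u)$. The geodesic distance is denoted by $\rho(x,y)$.

Let $\mathfrak A$ be the algebra of series $F=\sum_w c_w w$ over words in the noncommuting letters $Z^i, Z^{i*}$, $i=1,2,3$, such that $\sum|c_w|r^{|w|}<\infty$ for some $r>0$. It has an antilinear anti-involution $*$. Put
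$$B_N(r)=\{Z\in \operatorname{Mat}_N(\mathbb C)^3:\ \|Z^i\|_{\rm op}<r\},\qquad F_N(Z)=\operatorname{Tr}F(Z,Z^*).$$
For small $r$, each $F_N$ is a real analytic $U(N)$-invariant function on $B_N(r)$. These functions are additive under direct sums of triples.

The cyclic derivative $\partial_i w$ of a word is the sum of $w''w'$ over all factorizations $w=w'Z^iw''$. If $K=K^*$ and $K_N$ is strictly plurisubharmonic, then $U(N)$ acts with moment map, up to a constant factor,
$$\mu(Z)=\sum_i[Z^i,\partial_iK]. \tag{1.1.1}$$

**(1.2) Masses.** Let $\mathcal X$ be a complex manifold on which $U(N)$ acts by biholomorphisms, preserving a Hermitian metric and a holomorphic function $W$. The infinitesimal action extends $\mathbb C$-linearly, so each matrix unit $E_{pq}$ defines a holomorphic vector field.

Let $D$ be a critical point of $W$ fixed by the diagonal torus $\mathbb T$. For $p\ne q$ let $V_{pq}\subset T_D\mathcal X$ be the subspace on which $\mathbb T$ acts with the weight of $E_{pq}$. The value at $D$ of the field of $E_{pq}$ and the Hessian of $W$ give linear maps
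$$\mathbb C\xrightarrow{\ \alpha\ }V_{pq}\xrightarrow{\ \beta\ }V_{qp}^{\vee}.$$
Invariance of $W$ implies $\beta\alpha=0$. The *mass operator* is
$$\mathsf M_{pq}=\alpha\alpha^*+\beta^*\beta\in\operatorname{End}(V_{pq}), \tag{1.2.1}$$
see [DKO], §§3.2 and 3.4. Its eigenvalues are the squared masses. In particular, $\|\alpha\|$ is the mass of the gauge boson.

**(1.2.2) Example** ([DKO], §4.3). Take $\mathcal X=B_N(r)$ and $W=\operatorname{Tr}Z^1[Z^2,Z^3]$. The critical points are the commuting triples. At $D=\operatorname{diag}(x_1,\dots,x_N)$ we have $V_{pq}=\mathbb C^3\otimes E_{pq}$. With $\delta=x_p-x_q$, we find
$$\alpha(1)=-\delta,\qquad \beta(u)(v)=\det(\delta,u,v).$$
Suppose that the metrics on $V_{pq}$ and $V_{qp}$ are given by the same Hermitian form $h$ on $\mathbb C^3$, and that $\det h=1$. Choose an $h$-orthonormal basis with $\delta=me_1$, $m\geq0$. Then $|\det(e_1,e_2,e_3)|=1$. So $\alpha\alpha^*$ is $m^2$ times the projection to $\mathbb Ce_1$, and $\beta^*\beta$ is $m^2$ times the complementary projection. Therefore
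$$\mathsf M_{pq}=h(\delta,\delta)\cdot\operatorname{Id}.$$

**(1.3) Local models.**

**(1.3.1) Definition.** *A local model for $M$ consists of a series $K=K^*\in\mathfrak A$, a series $W\in\mathfrak A$ in the letters $Z^i$ alone, and a number $r>0$, such that for every $N$:*

*(a) $K_N$ is strictly plurisubharmonic on $B_N(r)$, and $K_N(\operatorname{diag}(x_1,\dots,x_N))=\sum_p\kappa(x_p)$.*

*(b) A point of $B_N(r)$ satisfies $dW_N=0$ and $\mu=0$ if and only if it is $U(N)$-conjugate to a diagonal triple.*

*(c) At $\operatorname{diag}(x_1,\dots,x_N)\in B_N(r)$ we have $\mathsf M_{pq}=\rho(x_p,x_q)^2\cdot\operatorname{Id}$ whenever $x_p\neq x_q$.*

By (a) and (b), the Kähler quotient of the critical locus is the $N$th symmetric power of a polydisc in $M$, with the product metric. The stabilizer of a diagonal triple is $\prod U(n_a)$, where the $n_a$ are the multiplicities of its eigenvalues. So a local model satisfies the four axioms of [DKO], §2.

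Suppose that $M$ is Ricci-flat. Then locally $\det g=|f|^2$ with $f$ holomorphic and invertible. Replacing $z^1$ by a primitive of $f$ with respect to $z^1$, we get $\det g=1$. This is an elliptic equation for $\kappa$, so $\kappa$ is automatically real analytic [Mo]. After a linear change of coordinates and subtraction of a pluriharmonic polynomial, we have
$$\det g=1,\qquad \kappa=|z|^2+O(|z|^3). \tag{1.3.2}$$

**(1.3.3) Theorem.** *A Ricci-flat Kähler threefold has a local model near each of its points. In any coordinates satisfying (1.3.2) one can take $W=Z^1[Z^2,Z^3]$.*

The proof is given in (3.3).

## 2. Metrics on the off-diagonal entries.

**(2.1) Kernels.** Let $\mathcal O$ be the ring of convergent power series in $x,\bar x,y,\bar y$, where $x,y\in\mathbb C^3$. Let $\sigma$ be the interchange of $x$ and $y$, and let $\mathcal O^\sigma\subset\mathcal O$ be the subring of invariants. Put $\delta=x-y$. We denote by $\mathfrak a$ the ideal generated by the $\delta^i$ and by $\bar{\mathfrak a}$ the ideal generated by the $\bar\delta^i$.

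A *kernel* is a sesquilinear form $h(u,v)=\sum h_{i\bar j}u^i\bar v^j$ with coefficients in $\mathcal O$. Its adjoint is $h^*(u,v)=\overline{h(v,u)}$. Each $F\in\mathfrak A$ defines a kernel $h_F$ by
$$h_F(u,u)=\frac{\partial^2}{\partial\epsilon\,\partial\bar\epsilon}\,F_2\bigl(\operatorname{diag}(x,y)+\epsilon\, uE_{12}\bigr)\Big|_{\epsilon=0}. \tag{2.1.1}$$
We have $h_{F^*}=h_F^*$. By additivity and permutation invariance, the Levi form of $F_N$ at $\operatorname{diag}(x_1,\dots,x_N)$ restricts on $V_{pq}$ to the value of $h_F$ at $(x_p,x_q)$.

Let $K^0\in\mathfrak A$ be obtained from the Taylor series of $\kappa$ by replacing every monomial with the average of its orderings. This series is self-adjoint, and its trace on a diagonal triple is $\sum\kappa(x_p)$.

**(2.1.2) Proposition.** *The kernel of $K^0$ is*
$$h^0=\int_0^1 g(y+t\delta)\,dt .$$
*In particular, it is Hermitian and $\sigma$-invariant.*

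*Proof:* Both sides are linear in $\kappa$. So it suffices to take $\kappa=\ell^m$, $m\ge2$, where $\ell(z)=\xi(z)+\eta(\bar z)$ and $\xi,\eta$ are linear forms. The symmetrization of $\ell^m$ is $\ell(Z,Z^*)^m$. On the triple in (2.1.1),
$$\ell(Z,Z^*)=\begin{pmatrix}\ell(x)&\epsilon\,\xi(u)\\ \bar\epsilon\,\eta(\bar u)&\ell(y)\end{pmatrix}.$$
The coefficient of $\epsilon\bar\epsilon$ in the trace of the $m$th power of this matrix is
$$m\,\xi(u)\eta(\bar u)\sum_{a+b=m-2}\ell(x)^a\ell(y)^b=m(m-1)\,\xi(u)\eta(\bar u)\int_0^1\ell(y+t\delta)^{m-2}dt .$$
This is the average of the Levi form of $\ell^m$ over the segment. ∎

**(2.2) Terms with two commutators.** Put $\omega^{ij}(u)=\delta^iu^j-\delta^ju^i$ and consider the kernels
$$A^{ijkl}=u^i\delta^j\bar\delta^k\bar v^l+u^j\delta^i\bar\delta^l\bar v^k,\qquad B^{ijkl}=\omega^{ij}(u)\,\delta^k\bar v^l. \tag{2.2.1}$$
Let $\mathcal C$ be the $\mathcal O^\sigma$-module generated by these kernels and their adjoints. It is closed under taking adjoints. Its elements are $\sigma$-invariant and vanish for $x=y$.

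**(2.2.2) Proposition.** *Every Hermitian $c\in\mathcal C$ equals $h_F$ for some $F=F^*\in\mathfrak A$ which has no terms of degree less than 4 and vanishes on diagonal triples.*

*Proof:* On the triple in (2.1.1) we have
$$[Z^i,Z^j]=\epsilon\,\omega^{ij}(u)E_{12},\qquad [Z^{k*},Z^i]=\epsilon\,\bar\delta^ku^iE_{12}+\bar\epsilon\,\delta^i\bar u^kE_{21}+O(|\epsilon|^2). \tag{2.2.3}$$
Let $C,C'$ be two of these commutators. Write their linear terms as $\epsilon aE_{12}+\bar\epsilon bE_{21}$ and $\epsilon a'E_{12}+\bar\epsilon b'E_{21}$.

Expand $\varphi\in\mathcal O^\sigma$ as $\sum\varphi_{mm'}\,m(x)m'(y)$, where $m,m'$ run over the monomials in $z,\bar z$. Choose a word $w_m$ with commutative image $m$, and put
$$G=\sum\varphi_{mm'}\;w_m\,C\,w_{m'}\,C' .$$
Since $\varphi$ converges absolutely on a polydisc, $G\in\mathfrak A$. Both commutators vanish at $\epsilon=0$. So in computing $h_G$ we may evaluate the words $w_m,w_{m'}$ at $\operatorname{diag}(x,y)$. This gives
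$$h_G(u,u)=\varphi(x,y)\,ab'+\varphi(y,x)\,ba'=\varphi\cdot(ab'+ba').$$
For $C=[Z^{k*},Z^i]$ and $C'=[Z^{l*},Z^j]$ we obtain $h_G=\varphi A^{ijkl}$. For $C=[Z^i,Z^j]$ and $C'=[Z^{l*},Z^k]$ we obtain $h_G=\varphi B^{ijkl}$. The series $G^*$ give the adjoint kernels.

Thus $c=h_{F}$ for a finite sum $F$ of such series. As $c$ is Hermitian, we can replace $F$ by $(F+F^*)/2$. ∎

## 3. Construction of local models.

We assume (1.3.2) throughout this section.

**(3.1) Geodesics and segments.** Near $(0,0)$ the function $\rho^2$ is real analytic and equals the energy of the short geodesic from $y$ to $x$. By Proposition 2.1.2, $h^0(\delta,\delta)$ is the energy of the segment from $y$ to $x$.

**(3.1.1) Proposition.** *The function $\rho^2-h^0(\delta,\delta)$ lies in $\mathfrak a^2\bar{\mathfrak a}^2$.*

*Proof:* Write the geodesic as $\gamma(t)=y+t\delta+\zeta(t)$, with $\zeta(0)=\zeta(1)=0$. It depends analytically on $t\in[0,1]$, $x$ and $y$. We expand it in the variables $\delta,\bar\delta,y,\bar y$, with coefficients depending on $t$. There is no constant term. The ideals in question are monomial in these variables, so membership can be checked term by term.

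Since the metric is Kähler, the geodesic equation involves only the holomorphic components of the velocity:
$$\ddot\zeta^i=-\sum_{j,k}\Gamma^i_{jk}(\gamma,\bar\gamma)\,(\delta^j+\dot\zeta^j)(\delta^k+\dot\zeta^k).$$
The terms of total degree $m$ on the right involve only terms of $\zeta$ of degree less than $m$. If the latter lie in $\mathfrak a^2$, so do the former. Integrating twice with zero boundary values preserves this property. By induction, $\zeta\in\mathfrak a^2$.

Thus $\dot\gamma\equiv\delta$ modulo $\mathfrak a^2$, and $\gamma\equiv y$ modulo $\mathfrak a$. Regard $\kappa$ and $g_{i\bar j}$ as series in two independent groups of variables. Modulo $\mathfrak a^2$ we get
$$\begin{aligned}\rho^2=\int_0^1\sum g_{i\bar j}(\gamma,\bar\gamma)\,\dot\gamma^i\dot{\bar\gamma}^j\,dt
&\equiv\sum\delta^i\int_0^1 g_{i\bar j}(y,\bar\gamma)\,\dot{\bar\gamma}^j\,dt\\
&=\sum\delta^i\bigl(\partial_i\kappa(y,\bar x)-\partial_i\kappa(y,\bar y)\bigr).\end{aligned}$$
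The same calculation with $\zeta=0$ gives the same answer for $h^0(\delta,\delta)$. So the difference lies in $\mathfrak a^2$. Being real, it lies in $\bar{\mathfrak a}^2$ as well. These are monomial ideals in disjoint sets of variables, so their intersection is their product. ∎

**(3.1.2) Corollary.** *There is a Hermitian kernel $h^1\in h^0+\mathcal C$ with $h^1(\delta,\delta)=\rho^2$.*

*Proof:* Write
$$\rho^2-h^0(\delta,\delta)=\sum\varphi_{ijkl}\,\delta^i\delta^j\bar\delta^k\bar\delta^l.$$
The left side and the monomials on the right are $\sigma$-invariant. By averaging we may assume $\varphi_{ijkl}\in\mathcal O^\sigma$. Since $A^{ijkl}(\delta,\delta)=2\delta^i\delta^j\bar\delta^k\bar\delta^l$, it suffices to add to $h^0$ the Hermitian part of $\frac12\sum\varphi_{ijkl}A^{ijkl}$. ∎

**(3.2) The determinant equation.** Let $q_1,\dots,q_{21}$ be a basis of the real quadratic forms in $\delta\in\mathbb C^3=\mathbb R^6$. We write $\operatorname{tr}$ for the trace of a $3\times3$ matrix.

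**(3.2.1) Lemma.** *There are Hermitian kernels $S_1,\dots,S_{21}\in\mathcal C$ whose entries are quadratic forms in $\delta,\bar\delta$ with constant coefficients, and such that*
$$S_m(\delta,\delta)=0,\qquad \operatorname{tr}S_m=q_m .$$

*Proof:* We have $\omega^{ji}(u)\overline{\omega^{kl}(v)}=A^{ijkl}-A^{ijlk}$. So $\mathcal C$ contains the kernels
$$P^{jk}=\sum_i\omega^{ji}(u)\,\delta^k\bar v^i,\qquad Q^{jk}=\sum_i\omega^{ji}(u)\,\overline{\omega^{ki}(v)} .$$
They vanish for $u=\delta$. Their traces are
$$\operatorname{tr}P^{jk}=2\delta^j\delta^k,\qquad \operatorname{tr}Q^{jk}=\delta^j\bar\delta^k\quad(j\ne k),\qquad \operatorname{tr}Q^{jj}=|\delta^j|^2+|\delta|^2. \tag{3.2.2}$$
As $\sum_j\operatorname{tr}Q^{jj}=4|\delta|^2$, these traces and their conjugates span all complex quadratic forms in $\delta,\bar\delta$. Take a linear combination of the $P^{jk}$, $(P^{jk})^*$ and $Q^{jk}$ with trace $q_m$, and let $S_m$ be its Hermitian part. ∎

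**(3.2.3) Proposition.** *There is a Hermitian kernel $h\in h^0+\mathcal C$ with $h(\delta,\delta)=\rho^2$ and $\det h=1$.*

*Proof:* We look for $h=h^1+\sum t_mS_m$ with real $t_m\in\mathcal O^\sigma$. The first equation then holds for any choice of the $t_m$.

The real function $1-\det h^1$ vanishes for $x=y$, because there $h^1=g$. It is also $\sigma$-invariant, so in the coordinates $(x+y)/2$ and $\delta$ it is even in $\delta$. It therefore vanishes to second order along $\delta=0$, and we can write
$$1-\det h^1=\sum_l\eta_l\,q_l.$$
By averaging we take the $\eta_l$ real and $\sigma$-invariant.

For a Hermitian matrix $H$, the expression $\operatorname{tr}(HS_m)$ is a real quadratic form in $\delta$. So
$$\operatorname{tr}(HS_m)=\sum_lL_{lm}(H)\,q_l,$$
where $L(H)$ is a real $21\times21$ matrix depending linearly on $H$. By Lemma 3.2.1, $L(\operatorname{Id})=\operatorname{Id}$.

For $t\in\mathbb R^{21}$ put
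$$H(t;x,y)=\int_0^1\operatorname{adj}\Bigl(h^1+s\sum_m t_mS_m\Bigr)\,ds,$$
where $\operatorname{adj}$ denotes the adjugate matrix. The matrix $H$ is Hermitian, polynomial in $t$, and $\sigma$-invariant. At $x=y=0$ it equals $\operatorname{Id}$ for every $t$. The formula for the derivative of a determinant gives
$$\det\Bigl(h^1+\sum_m t_mS_m\Bigr)=\det h^1+\sum_{l,m}L_{lm}\bigl(H(t;x,y)\bigr)\,t_m\,q_l .$$
It is therefore enough to solve the system
$$L\bigl(H(t;x,y)\bigr)\,t=\eta(x,y). \tag{3.2.4}$$
At $x=y=0$ its left side is identically $t$. By the analytic implicit function theorem, there is a unique real analytic solution germ $t(x,y)$ with $t(0,0)=\eta(0,0)$. The system is $\sigma$-invariant, so by uniqueness the solution is too. ∎

**(3.3) Proof of Theorem 1.3.3.** Take $h$ from Proposition 3.2.3. Apply Proposition 2.2.2 to $h-h^0$ to get a series $F$, and put
$$K=K^0+F=\sum c_ww,\qquad W=Z^1[Z^2,Z^3].$$
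Then $h_K=h$, and $K_N$ equals $\sum\kappa(x_p)$ on diagonal triples. The series $K$ begins with the quadratic term $\frac12\sum(Z^iZ^{i*}+Z^{i*}Z^i)$.

Choose $r$ so small that the two equations of Proposition 3.2.3 hold on $B_1(r)\times B_1(r)$, and that
$$\theta:=\sum_{|w|\ge3}|c_w|\,|w|^2\,r^{|w|-2}<1. \tag{3.3.1}$$
This choice does not involve $N$. We now check the conditions of Definition 1.3.1. Below, $\|\cdot\|$ is the Hilbert–Schmidt norm of a matrix or of a triple.

(a) The Levi form of $\operatorname{Tr}w$ at $Z\in B_N(r)$, in the direction of a triple $U$, is a sum of at most $|w|^2$ traces. Each of them is bounded by $r^{|w|-2}\|U\|^2$. The quadratic term of $K$ contributes $\|U\|^2$. So the Levi form of $K_N$ is at least $(1-\theta)\|U\|^2$.

(b) The equation $dW_N=0$ says that the $Z^i$ commute with each other. Assume this, and put
$$\mu_0=\sum_i[Z^i,Z^{i*}],\qquad \nu^2=\sum_{i,j}\|[Z^i,Z^{j*}]\|^2,\quad\nu\ge0 .$$
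For commuting matrices $X,Y$, the Jacobi identity gives
$$\operatorname{Tr}\,[X,X^*][Y,Y^*]=\operatorname{Tr}X^*[[Y,Y^*],X]=\operatorname{Tr}X^*[Y,[Y^*,X]]=\|[X,Y^*]\|^2 .$$
Hence $\|\mu_0\|=\nu$, as is familiar from the flat case.

By the Leibniz rule, $\sum_i[Z^i,\partial_iw]$ is a sum of at most $|w|^2$ products. Each consists of $|w|-2$ letters and one commutator $[Z^i,Z^j]$ or $[Z^i,Z^{j*}]$. So $\|\mu-\mu_0\|\le\theta\nu$, and
$$(1-\theta)\,\nu\le\|\mu\|\le(1+\theta)\,\nu .$$
Thus $\mu=0$ exactly when all six matrices $Z^i,Z^{i*}$ commute. By the spectral theorem, this means that $Z$ is unitarily conjugate to a diagonal triple.

(c) Since $h$ is $\sigma$-invariant, $V_{pq}$ and $V_{qp}$ carry the same Hermitian form, namely the value of $h$ at $(x_p,x_q)$. Its determinant is 1. Example 1.2.2 gives $\mathsf M_{pq}=\rho(x_p,x_q)^2\cdot\operatorname{Id}$. ∎

## 4. Compact threefolds.

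**(4.1) Models near the diagonal.** Let $M$ be a compact connected Kähler threefold. The function $\rho^2$ is not smooth on all of $M\times M$, so we impose the axioms only near the diagonal $\Delta$. We take $N=2$, in which case the axioms prescribe a configuration space of dimension $3N^2=12$. Let $\varpi\in U(2)$ be the transposition matrix.

**(4.1.1) Definition.** *A two-brane model near the diagonal consists of a 12-dimensional complex manifold $\mathcal X$ with a $U(2)$-action, metric and function $W$ as in (1.2), a $\sigma$-stable open neighborhood $Y$ of $\Delta$ in $M\times M$, and a holomorphic embedding $\iota:Y\to\mathcal X$. We require:*

*(a) $\iota(Y)$ consists of $\mathbb T$-fixed critical points of $W$, and $\iota\circ\sigma=\varpi\circ\iota$.*

*(b) The points of $\iota(\Delta)$ are fixed by $U(2)$.*

*(c) At $\iota(x,y)$, $x\neq y$, we have $\mathsf M_{12}=\rho(x,y)^2\cdot\operatorname{Id}$.*

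In the matrix coordinates of [DKO], §2, the map $\iota$ is $(x,y)\mapsto\operatorname{diag}(x,y)$. We do not require the metric on $\mathcal X$ to be Kähler or to come from a trace.

**(4.1.2) Theorem.** *If $M$ has a two-brane model near the diagonal, then its canonical bundle is trivial and its topological Euler characteristic $\chi(M)$ is zero.*

**(4.2) The bundle of charged fields.** The weight spaces $V_{12}$ and $V_{21}$ form holomorphic subbundles $\mathcal E,\mathcal E'\subset\iota^*T\mathcal X$. The vector fields of $E_{12}$ and $E_{21}$ give sections $s$ of $\mathcal E$ and $s'$ of $\mathcal E'$. The action of $\varpi$ gives an isomorphism $\sigma^*\mathcal E\simeq\mathcal E'$ taking $\sigma^*s$ to $s'$. The Hessian of $W$ is a holomorphic pairing
$$b:\mathcal E\otimes\mathcal E'\to\mathcal O_Y,\qquad b(s,\cdot)=0,\quad b(\cdot,s')=0. \tag{4.2.1}$$

**(4.2.2) Lemma.** *Near $\Delta$ the bundle $\mathcal E$ has rank 3, and $s$ vanishes transversally along $\Delta$.*

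*Proof:* Consider the representation of $U(2)$ in $T_{\iota(x,x)}\mathcal X$. The tangent space to $\iota(\Delta)$ is a trivial subrepresentation of dimension 3. The vectors $d\iota(v,-v)$ form a 3-dimensional space of $\mathbb T$-invariants on which $\varpi$ acts by $-1$.

A nontrivial irreducible representation with nonzero $\mathbb T$-invariants has odd dimension at least 3, and these invariants form a line. So there are at least three such summands. Since the total dimension is 12, the representation is $\mathbb C^3\oplus(\mathbb C^3\otimes\mathfrak{sl}_2)$, and the vectors $d\iota(v,-v)$ fill the zero weight space of the second summand.

The field of $E_{12}$ vanishes at $\iota(x,x)$. Its linearization is the action of $E_{12}$, which maps this zero weight space isomorphically onto $V_{12}$. ∎

We shrink $Y$ so that it is connected and $s$ has no zeros outside $\Delta$. From now on we use the holomorphic ideal $\mathfrak a$ of $\Delta$.

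Given local coordinates $z$ on $M$, put $\delta=z(x)-z(y)$. Call a holomorphic frame of $\mathcal E$ near a point of $\Delta$ *adapted* if $s$ has components $\delta$ in it. Such frames exist by Lemma 4.2.2. The normal derivative of $s$ identifies $\mathcal E|_\Delta$ with $T_M$, and an adapted frame restricts to the coordinate frame.

An adapted frame $e$ determines the frame $-\sigma^*e$ of $\mathcal E'$, in which $s'$ also has components $\delta$. We always write $b$ in such a pair of frames. It becomes a bilinear form on $\mathbb C^3$ with $b(\delta,v)=b(u,\delta)=0$.

**(4.2.3) Lemma.** *We have $b(u,v)\equiv f(y)\det(\delta,u,v)$ modulo $\mathfrak a^2$, where $f\,dz^1\wedge dz^2\wedge dz^3$ is a globally defined, nowhere vanishing holomorphic form on $M$.*

*Proof:* The terms linear in $\delta$ of the identity $b(\delta,v)=0$ show that $b|_\Delta=0$. The normal derivative of $b$ is then a global holomorphic trilinear form on $T_M$. It vanishes when its first argument equals the second or the third, so it is alternating.

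As $\alpha\alpha^*$ has rank at most 1 and $\mathcal E$ has rank 3, condition (4.1.1)(c) implies that $\beta$ has operator norm $\rho(x,y)$. If $f(y)$ were zero, this norm would be $O(|\delta|^2)$ as $x\to y$, a contradiction. ∎

This proves the first assertion of Theorem 4.1.2. The same 3-form is used in [DKO], §4.1 to derive Ricci-flatness.

**(4.3) Normal frames.** Let $V=\mathbb C^3$. Two frames adapted to the same coordinates differ by a matrix fixing $\delta$. Modulo $\mathfrak a^2$ this matrix has the form $1+\tau(\delta,\cdot)$, where $\tau$ is a holomorphic function on a chart of $M$ with values in $\operatorname{Hom}(\Lambda^2V,V)$. Every $\tau$ occurs.

The corresponding frame of $\mathcal E'$ changes by $1-\tau(\delta,\cdot)$ modulo $\mathfrak a^2$. So, by Lemma 4.2.3, $b$ changes modulo $\mathfrak a^3$ by $f\,b_\tau$, where
$$b_\tau(\delta;u,v)=\det(\delta,\tau(\delta,u),v)+\det(\delta,\tau(\delta,v),u). \tag{4.3.1}$$
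Let $\mathcal R$ be the space of forms which are quadratic in $\delta$, symmetric bilinear in $u,v$, and vanish for $u=\delta$.

**(4.3.2) Lemma.** *The map $\tau\mapsto b_\tau$ from $\operatorname{Hom}(\Lambda^2V,V)$ to $\mathcal R$ is surjective. Its kernel consists of the tensors*
$$\tau_\lambda(\delta,u)=\lambda(\delta)u-\lambda(u)\delta,\qquad\lambda\in V^\vee .$$

*Proof:* Identify $\tau$ with the bilinear form $(\xi,\xi')\mapsto\tau(\xi)\wedge\xi'$ on $\Lambda^2V$. Then $b_\tau$ is $-2$ times the symmetric part of this form, evaluated on $\delta\wedge u$ and $\delta\wedge v$. In dimension 3 any two bivectors can be written in this way. So the kernel corresponds to the skew forms and has dimension 3. It contains the $\tau_\lambda$ and hence consists of them. The image has dimension 6.

On the other hand, $\mathcal R$ is the kernel of the polarization map
$$S^2V^\vee\otimes S^2V^\vee\to S^3V^\vee\otimes V^\vee.$$
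This map is the raising operator from weight 0 to weight 2 in the $\mathfrak{sl}_2$-module of quartic polynomials in $(\delta,u)$, so it is surjective. Thus $\dim\mathcal R=36-30=6$. ∎

Call an adapted frame *normal* if the symmetric part of $b$ lies in $\mathfrak a^3$. In any adapted frame this symmetric part lies in $\mathfrak a^2$, and its quadratic term takes values in $\mathcal R$. By Lemma 4.3.2 and the invertibility of $f$, normal frames exist near every point of $\Delta$.

**(4.3.4) Proposition.** *Consider the transition matrix between two normal frames, possibly adapted to different coordinates. Along $\Delta$, its logarithmic derivative in the direction $(v,-v)$ is the endomorphism $\tau_\lambda(v,\cdot)$ of $T_M$, for some holomorphic 1-form $\lambda$.*

*Proof:* Let $e$ and $\tilde e$ be normal frames for the coordinates $z$ and $\tilde z$. Locally $\tilde\delta=J\delta$, where $J$ is the average of $\partial\tilde z/\partial z$ over the $z$-segment from $y$ to $x$. The matrix $J$ is $\sigma$-invariant.

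The frame $\tilde eJ$ is adapted to $z$. Passing from $\tilde e$ to $\tilde eJ$ replaces $b(u,v)$ with $b(Ju,Jv)$, so $\tilde eJ$ is normal. By Lemma 4.3.2 it differs from $e$, modulo $\mathfrak a^2$, by a matrix $1+\tau_{\lambda'}(\delta,\cdot)$. The derivative of the $\sigma$-invariant matrix $J$ in the direction $(v,-v)$ vanishes on $\Delta$. The assertion follows with $\lambda=2\lambda'$. ∎

**(4.4) Proof of Theorem 4.1.2.** Let $a,a'\in\mathbb C$. For a form $\phi$ on $Y$, define a form $\phi_{a,a'}$ on $M$ by restricting the coefficients to $\Delta$ and substituting
$$dx=a\,dz,\qquad dy=a'\,dz,\qquad d\bar x=d\bar y=d\bar z .$$
This operation is independent of the coordinates on $M$, respects products, and commutes with $\bar\partial$. It takes $\operatorname{End}\mathcal E$-valued forms to $\operatorname{End}T_M$-valued forms.

Let $\mathsf F$ be $i/2\pi$ times the Chern curvature of $\mathcal E$. We compute the polynomial
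$$\Pi(c)=\int_M\det\mathsf F_{1+c,\,1-c}$$
in two ways.

*First computation.* We use the generalized Poincaré–Lelong formula, see [BGS], §3. It says that if a holomorphic section of a Hermitian bundle vanishes transversally, then the top Chern form and the current of integration over the zero set differ by a $\partial\bar\partial$-exact current. So $\det\mathsf F$ represents the Dolbeault class of $\Delta$ on $Y$.

On $M\times M$ this class has the Künneth representative $\Phi=\sum\Phi^{p,q}$. Here $\Phi^{p,q}$ is a sum of products of harmonic $(p,q)$-forms in $x$ with harmonic $(3-p,3-q)$-forms in $y$. As in the proof of the Lefschetz formula ([GH], Ch. 3, §4),
$$\int_\Delta\Phi^{p,q}=(-1)^{p+q}h^{p,q}(M).$$
Smooth forms and currents have the same Dolbeault cohomology, so $\det\mathsf F-\Phi$ is $\bar\partial$ of a smooth form on $Y$. By Stokes' theorem on $M$,
$$\Pi(c)=\sum_p\chi_p\,(1+c)^p(1-c)^{3-p},\qquad \chi_p=\sum_q(-1)^{p+q}h^{p,q}(M).$$
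Serre duality gives $\chi_p=\chi_{3-p}$. As the canonical bundle is trivial, it also gives $\chi_0=0$. Hence $\chi_1=\chi_2=\chi(M)/2$, and
$$\Pi(c)=\chi(M)\,(1-c^2). \tag{4.4.1}$$

*Second computation.* We have $\mathsf F_{1+c,1-c}=\mathsf F_{1,1}+c\,\mathsf F_{1,-1}$. The polynomial $\Pi$ depends only on the classes of these two forms in $H^1(M,\Omega^1_M\otimes\operatorname{End}T_M)$.

The form $\mathsf F_{1,1}$ is the normalized Chern curvature of a metric on $T_M$. We may replace it by the normalized curvature $R$ of the Kähler metric, which satisfies the Bianchi identity $\sum_jR^i_j\wedge dz^j=0$.

Up to a constant factor, the Dolbeault class of $\mathsf F$ is the Čech class of the logarithmic derivatives of the transition matrices [At]. By Proposition 4.3.4, the class of $\mathsf F_{1,-1}$ comes from $H^1(M,\Omega^1_M)$ through the map $\lambda\mapsto\tau_\lambda$. So there is a $\bar\partial$-closed $(1,1)$-form $\psi=\sum dz^j\wedge\psi_j$ such that we may replace $\mathsf F_{1,-1}$ by
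$$\Psi=\psi\cdot\operatorname{Id}-\Theta,\qquad\Theta^i_j=dz^i\wedge\psi_j .$$
All entries here are 2-forms, so they commute. We have $\operatorname{tr}\Theta=\psi$ and $\operatorname{tr}\Theta^2=-\psi^2$. Hence $\operatorname{tr}\Psi=2\psi$ and $\operatorname{tr}\Psi^2=0$, and the Cayley–Hamilton formula gives
$$\operatorname{adj}\Psi=\Psi^2-2\psi\Psi+2\psi^2\cdot\operatorname{Id}.$$
The Bianchi identity implies $R\Theta=0$, that is, $R\Psi=\psi R$. Therefore the coefficient of $c^2$ in $\det(R+c\Psi)$ is
$$\operatorname{tr}(R\cdot\operatorname{adj}\Psi)=\psi^2\wedge\operatorname{tr}R .$$
Since the canonical bundle is trivial, $\operatorname{tr}R$ is $\bar\partial$-exact, and this form has integral zero. Comparing with the coefficient of $c^2$ in (4.4.1), we get $\chi(M)=0$. ∎

## 5. Hyperkähler models.

**(5.1) The statement.** In this section $M$ is a hyperkähler manifold of real dimension 4. Theorem 1.3.3 applies to $M\times\mathbb C$ and gives a model with four supercharges.

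A two-brane model with eight supercharges would have a hyperkähler configuration space $\mathcal X$ with a triholomorphic isometric action of $U(2)$. Fixing one brane at $y$ and moving the other would give a hyperkähler submanifold isometric to a neighborhood of $y$ in $M$. Along it, the mass axiom makes the length of the Killing field of $E_{12}-E_{21}$ a constant positive multiple of $\rho(\cdot,y)$. The next result, applied at every $y$, shows that $M$ is then flat.

**(5.1.1) Theorem.** *Let $M$ be a hyperkähler submanifold of real dimension 4 in a hyperkähler manifold $\mathcal X$ of any dimension. Let $\xi$ be a triholomorphic Killing field on $\mathcal X$, and let $y\in M$. If $|\xi(x)|=\rho(x,y)$ for all $x\in M$ near $y$, then the curvature of $M$ vanishes at $y$.*

**(5.2) Proof of Theorem 5.1.1.** Let $J_1,J_2,J_3=J_1J_2$ be the complex structures, and put $J_0=\operatorname{Id}$. The second fundamental form of $M$ is complex bilinear for both $J_1$ and $J_2$. As these anticommute, it vanishes, so $M$ is totally geodesic. Put $\varphi=|\xi|^2$ on $M$, and let $\operatorname{Lap}=\operatorname{div}\operatorname{grad}$ be the Laplacian of $M$.

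**(5.2.1) Lemma.** *We have $\varphi\operatorname{Lap}\varphi\ge2\,|\operatorname{grad}\varphi|^2$.*

*Proof:* Let $e$ be a unit tangent vector of $M$. The four vectors $J_ae$ form an orthonormal basis of the tangent space. Put $\eta=\nabla_e\xi$. Since $\nabla\xi$ commutes with the $J_a$, Bessel's inequality gives
$$|\operatorname{grad}\varphi|^2=4\sum_a\langle J_a\eta,\xi\rangle^2\le4|\eta|^2\varphi .$$
Let $R$ now denote the Riemann tensor of $\mathcal X$, and put $k(e)=\langle R(\xi,e)e,\xi\rangle$. A Killing field is a Jacobi field along every geodesic, so
$$\operatorname{Lap}\varphi=8|\eta|^2-2\sum_ak(J_ae).$$
By the Bianchi identity, $k(e)+k(J_1e)$ is the bisectional curvature $\langle R(e,J_1e)J_1\xi,\xi\rangle$. This changes sign when $e$ is replaced by $J_2e$, because
$$R(J_2e,J_1J_2e)=-R(J_2e,J_2J_1e)=-R(e,J_1e).$$
Thus $\sum_ak(J_ae)=0$ and $\operatorname{Lap}\varphi=8|\eta|^2$. ∎

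Now let $\varphi=\rho^2$, where $\rho=\rho(\cdot,y)$. On a punctured neighborhood of $y$ the lemma reads $\operatorname{Lap}\rho\ge3/\rho$. Since $M$ is Ricci-flat, the Laplacian comparison theorem gives the opposite inequality. So the shape operator $S$ of the geodesic spheres about $y$ has trace $3/\rho$.

Along a unit speed geodesic $\gamma$ from $y$ we have the Riccati equation
$$S'+S^2+R(\cdot,\dot\gamma)\dot\gamma=0.$$
Its trace gives $\operatorname{tr}S^2=3/\rho^2=(\operatorname{tr}S)^2/3$. Hence $S=\rho^{-1}\operatorname{Id}$, and $R(\cdot,\dot\gamma)\dot\gamma$ vanishes on the tangent spaces of $M$. Letting $\rho\to0$, we see that all sectional curvatures of $M$ at $y$ are zero. ∎

## 6. Remarks and open questions.

**(6.1) Other dimensions.** The arguments of §2 and (3.1) use neither Ricci-flatness nor the dimension. So for any real analytic Kähler metric, in any dimension, there is a convergent trace potential for which the gauge boson masses $\|\alpha\|$ equal the geodesic distances. This extends the one-dimensional construction of [D1].

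**(6.2) Euler characteristic zero.** A flat torus $M$ has a two-brane model near the diagonal, with $\mathcal X=M\times\mathfrak{sl}_2^{\,3}$. We do not determine which other threefolds with $\chi(M)=0$ have one.

The proof of Theorem 4.1.2 uses the dimension of $\mathcal X$ prescribed by the axioms. It leaves open whether a quintic admits a model with additional fields that remain massive when the branes coincide.
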